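# Full-power sensitivity from a weak drive: control and sensing of high-field nuclear spins with one memory spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron spin whose Rabi frequency $\Omega$ lies far below a nuclear Larmor frequency $\omega$ can be brought into resonance by modulating the drive, but the coupling is then reduced by $r=\Omega/\omega$. We prove that under Markovian dephasing this forces both the polarization time and the sensing time to grow as $r^{-2}$, for every sequence of electron preparations, drives and readouts. We then present a scheme that overcomes both limits with one memory spin and periodic electron resets. Its polarization time grows only as $r^{-1}$. Its sensitivity does not depend on $r$ to leading order, and matches or exceeds that of ideal $\pi$ pulses of unlimited power. Both results are optimal up to constant factors.

*Introduction —* High magnetic fields are desirable for nuclear spin control and nanoscale NMR, but they put the Hartmann–Hahn condition $\Omega=\omega$ [1] out of reach. Aharon, Schwartz and Retzker [2], and independently Casanova et al. [3], showed that detuned or modulated drives restore the resonance at low power. The approach has been demonstrated with NV centers [4] and developed further with extended pulses [5], switched drives [6] and numerically optimized waveforms [7]. At large mismatch the coupling is always reduced in proportion to $r$. The factor is $r$ for the detuned drive of Ref. [2] and $2r/\pi$ for the switched drive of Ref. [6]. Driving the sample nuclei directly avoids the problem [8]. Here, as in Ref. [2], the target is reached only through the electron.

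In this Letter we show that the reduced coupling need not cost sensitivity. The table gives the leading-order results for an electron coherence time $T_2$ and an electron–nucleus coupling $g$.

| | Time to full polarization | Fisher information per unit time |
|---|---|---|
| Any protocol without a memory, including [2–7] | $\ge 1/(8g^2r^2T_2)$ | $\le 4r^2T_2$ |
| **This scheme** | $\pi^2/(2gr)$ | $\to T_2/e$ |
| Any protocol with any memory | $\ge\pi/(4gr)$ | $\le T_2$ |

The scheme builds on error-corrected sensing with a robust ancilla [9,10], which has been realized using electron resets [11]. Arrad et al. [10] noticed, for a Raman code against relaxation, that a weaker signal can be offset by a longer logical lifetime. Periodic resets have also been used to stabilize electron-mediated nuclear interactions [12]. The limit $T_2$ in the last row is known [13–15], as are scaling limits for ancilla-free qubit sensors [16]. What is new here is the pair of power-dependent bounds in the first row, a scheme that beats them with every electron pulse bounded and noisy, and the order of the smallest drive compatible with full sensitivity.

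*The model —* In the frame rotating with the electron,

$$H=H_d+\frac{\delta}{2}\sigma_z+\frac A2\sigma_zM_z+H_{\rm tar},\qquad H_d=\frac{u_x\sigma_x+u_y\sigma_y}{2},$$

$$\dot\rho=-i[H,\rho]+\frac\gamma2(\sigma_z\rho\sigma_z-\rho).\tag{1}$$

Here $\sigma$, $M$ and $I$ denote the Pauli operators of the electron, the memory and the target. The drive obeys $|u(t)|\le\Omega$, $\delta$ is a detuning, and $\gamma=1/T_2$. The dephasing represents the white part of the noise, which dynamical decoupling cannot remove.

For control we take $H_{\rm tar}=\frac{\omega_l}{2}I_z+g\sigma_zI_x$, as in Ref. [2], and set $\omega=(\omega_l^2+4g^2)^{1/2}$. The target starts unpolarized, and $P$ is the length of its final Bloch vector.

For sensing we take $H_{\rm tar}=\beta(t)\sigma_z$, where $\beta=b\cos\omega t$ is the field of a precessing sample. The figure of merit is the Fisher information $F_b$ collected in a total time $T$. It sets the uncertainty $\Delta b=F_b^{-1/2}$.

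The electron starts in a $\sigma_z$ eigenstate. It can be measured along $z$ or reset at any time. Resets do not act on the nuclei.

*Protocols without a memory —* Such a protocol has $A=0$ and consists of shots. Each shot prepares a $\sigma_z$ eigenstate, applies any bounded drive, and ends with a $\sigma_z$ measurement or a reset. Pulses that prepare or read out dressed states count as part of the drive. Waveforms and durations may depend on all earlier outcomes. Every such protocol satisfies [17]

$$T\ge\frac{1-\sqrt{1-P^2}}{8g^2r^2T_2},\tag{2}$$

$$F_b\le4r^2T_2\Big(T+\frac1{2\omega}\Big).\tag{3}$$

These bounds hold for all parameter values. No further waveform optimization can remove the factor $r^2$.

*The memory scheme —* The coupling $A$ is always on. One cycle has three steps.

1. Reset the electron to $|{\uparrow}\rangle$.
2. Apply a $\pi/2$ pulse, $u_y=\Omega$, for a time $t_p=\pi/(2\Omega)$.
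3. Apply $u_x=-\Omega f(As)\sin\omega t$ for a time $\tau=\pi/A-1/\Omega$, where $s$ is the time left in the cycle.

The envelope is $f(x)=\min(1,\lambda/\sin x)$, with fixed $0<\lambda\le1$. The choice $\lambda=1$ is flat. We define

$$w(x)=f(x)\sin x,\qquad\chi=\langle w\rangle^2/\langle w^2\rangle,$$

with averages over $[0,\pi]$. Then $\chi=8/\pi^2$ for $\lambda=1$, and $\chi\to1$ as $\lambda\to0$.

A *run* consists of $N$ cycles, a $\pi$ pulse on the memory, and a replay of the same waveform delayed by an odd multiple of $\pi/\omega$. Only a few operations on the memory are needed per run. We take them to be ideal and neglect their duration.

The mechanism is as follows. The two memory states make the electron precess in opposite directions, and the two paths meet again at the end of step 3. Phase errors commute with this precession, so the reset discards them without harming the memory. Meanwhile the drive tilts the electron by the small angle $rf\cos\omega t$, which gives it a longitudinal component $M_z\,rw\cos\omega t$. Signal and noise both reach the memory through this component. The signal is reduced by $r$, but the dephasing rate is reduced by $r^2$.

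We allow an unknown static detuning $\delta$ and an unknown static relative error $\epsilon$ in the drive amplitude. With $\alpha=A/\Omega$ and $\mu=\gamma/A$, the working regime is

$$r^2+\alpha^2\ll\mu\ll1,\qquad\alpha^3\ll r^2,\tag{4}$$

$$|\epsilon|+|\delta|/A\ll1,\qquad\alpha\big(|\epsilon|+|\delta|/\Omega\big)\ll r\sqrt\mu.\tag{5}$$

Throughout, $x\ll y$ means $x/y\to0$, and $o(1)$ refers to this limit. Since $\alpha=\gamma/(\mu\Omega)$, letting $\mu\to0$ slowly enough satisfies Eq. (4) whenever

$$\omega^{2/5}\,T_2^{-3/5}\ll\Omega\ll\omega.\tag{6}$$

*Polarization —* Assume Eqs. (4) and (5), a flat envelope, and $\gamma r\ll g\ll A/r$. A run of duration $\pi^2/(4gr)$ then implements the maximally entangling gate $\exp(-i\frac\pi4M_zI_x)$, up to a known memory rotation, with diamond-norm error $o(1)$ [17]. The gate may last arbitrarily many coherence times $T_2$. Two such runs give

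$$P=1-o(1),\qquad T=[1+o(1)]\,\frac{\pi^2}{2gr}.\tag{7}$$

By Eq. (2), any protocol without a memory takes longer by a factor of at least $1/(4\pi^2grT_2)$. At fixed $gT_2$ this factor grows linearly with $\omega/\Omega$.

*Quantum sensing —* Assume Eqs. (4) and (5) and a weak signal, $|b|\le\gamma$. Prepare the memory along $x$, perform a run of duration $T_{\rm run}=T_2/(r^2\langle w^2\rangle)$, and read out the memory phase. Repeating this gives [17]

$$\boxed{\;F_b=[1+o(1)]\,\frac{\chi}{e}\,T_2\,T\;}\tag{8}$$

The frequency mismatch has dropped out. Equation (8) exceeds the ceiling (3) by the unbounded factor $\chi/(4er^2)$.

For comparison, instantaneous $\pi$ pulses at the nodes of the signal give $F_b=(4t/\pi)^2e^{-2t/T_2}$ in a shot of length $t$. Their best rate is $8T_2/(\pi^2e)$. The flat envelope reproduces this infinite-power value, and shaped envelopes improve on it by a factor approaching $\pi^2/8$.

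The same comparison holds for estimating the Larmor frequency. For $T\gg T_{\rm run}$, replace $T$ by $b^2T^3/3$ in the leading terms of Eqs. (3), (8) and (10).

*Power requirements —* Consider now an arbitrary finite-dimensional memory with no direct coupling to the target. Allow any electron–memory coupling that commutes with $\sigma_z$, any operations on the memory, and feedback. Then [17]

$$T\ge\frac{\arcsin P}{2gr},\tag{9}$$

$$F_b\le T_2\,\min\big(1,\,4\Omega^2T_2^2\big)\Big(T+\frac1{2\omega}\Big).\tag{10}$$

The time (7) is therefore within a factor $2\pi$ of optimal. The uncertainty given by Eq. (8) comes within a factor $\sqrt e$ of the limit for any power and any memory.

Equation (10) also shows that full sensitivity requires $\Omega\gtrsim1/T_2$. This is sufficient if $A$ can be switched off during step 2. In that case, at any fixed $\Omega$ and $T_2$, the scheme attains Eq. (10) at $b=0$ up to a universal factor as $\omega\to\infty$ [17].

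Thus, to keep $F_b/T$ of order $T_2$, the peak power must grow as $\omega^2$ without a memory. With an always-coupled memory, any growth faster than $\omega^{4/5}$ is enough. With a switchable memory, the power need not grow at all.

*Finite memory lifetime —* If the memory also dephases at a rate $1/T_M\le\gamma$, the flat envelope gives, to leading order [17],

$$\frac{F_b}{T}=\frac{8}{\pi^2e}\left[\frac1{T_2}+\frac{4}{r^2T_M}\right]^{-1}.\tag{11}$$

Complete removal of the penalty needs $T_M\gg T_2/r^2$. For small $r$, the ceiling (3) is already exceeded once $T_M>2\pi^2e\,T_2\approx54\,T_2$.

As an illustration, take $\omega/2\pi=100$ MHz, $\Omega/2\pi=5$ MHz, $A/2\pi=4$ kHz and $T_2=1$ ms. With a flat envelope, the leading term of Eq. (8) is about 30 times the ceiling (3). A run lasts 0.8 s and contains 6400 resets, and both the signal and the memory must stay coherent throughout.

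Electron relaxation and reset timing jitter are outside Eq. (1), and we expect them to set $T_M$ in practice. The comparison also presumes that broadband noise limits the electron. If the noise is mainly slow, the decoupling schemes of Refs. [2,3,6] may be preferable.

In summary, under Markovian dephasing one memory spin removes the sensitivity cost of a weak drive and reduces the polarization cost from quadratic to linear in $\omega/\Omega$. The results are analytical, and the exact optimal constants remain open.

# Supplementary Material

## I. The model

We write $\|\cdot\|$ for the operator norm, $\mathrm{tr}$ for the trace divided by the dimension, and $\|X\|_2^2=\mathrm{tr}\,X^\dagger X$. The part of $X$ that is off-diagonal in $\sigma_z$ is $X_\perp=(X-\sigma_zX\sigma_z)/2$.

For the nuclear target, let $D=\exp(-i\eta\sigma_zI_y/2)$ with $\sin\eta=2g/\omega$. It commutes with $\sigma_z$ and leaves the dephasing unchanged. Direct calculation gives

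$$D^\dagger HD=\cos\eta\,H_d+\frac\delta2\sigma_z+\frac A2\sigma_zM_z+\frac\omega2I_z+V,$$

$$V=\frac g\omega(u_y\sigma_x-u_x\sigma_y)I_y.\tag{S1}$$

Thus $V=V_\perp$ and $\|V\|\le gr$. On a $\sigma_z$ eigenstate, $D$ acts as a unitary on the target alone.

## II. Protocols without a memory

### A. A stability lemma

Realize the dephasing as kicks $-i\sigma_z$ at Poisson times of rate $\gamma/2$. Let $U^0$ and $U$ be the propagators of $H_0(t)$ and $H_0(t)+V(t)$ with the same kicks.

**Lemma.** If $V=V_\perp$, then for any $H_0(t)$,

$$\mathbb E\|U-U^0\|_2^2\le2T_2\int\|V\|^2dt.\tag{S2}$$

*Proof.* The mean $W=\mathbb E\,UU^{0\dagger}$ starts at the identity and obeys

$$\dot W=-i(H_0+V)W+iWH_0-\gamma W_\perp .$$

Hence $\|W\|_2^2=1-2\gamma\int\|W_\perp\|_2^2dt$.

Put $d=1-\mathrm{Re\,tr}\,W=\frac12\mathbb E\|U-U^0\|_2^2$. Since $\|W\|_2^2\ge(1-d)^2\ge1-2d$, we have $\int\|W_\perp\|_2^2dt\le d/\gamma$.

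Also $\dot d=\mathrm{Re}\,[i\,\mathrm{tr}(VW_\perp)]\le\|V\|\,\|W_\perp\|_2$. The Cauchy–Schwarz inequality now gives $d^2\le(d/\gamma)\int\|V\|^2dt$. ∎

### B. Polarization

Apply the lemma to Eq. (S1) with $A=0$, for one shot of length $t$. The propagator $U^0$ is a product of an electron unitary and a target unitary.

Fix the kicks. Up to target unitaries, the Kraus operator for outcome $j$ is $E_j=x_j+\mathbf y_j\cdot\mathbf I$, and $U^0$ contributes only to $x_j$. Therefore

$$\sum_j\big(|x_j|^2+|\mathbf y_j|^2\big)=1,\qquad\sum_j|\mathbf y_j|^2\le2\|U-U^0\|_2^2 .$$

Since $|\det E_j|\ge|x_j|^2-|\mathbf y_j|^2$, Eq. (S2) yields

$$\mathbb E\sum_j|\det E_j|\ge1-8g^2r^2T_2\,t.$$

The function $R(\rho)=2\sqrt{\det\rho}$ equals $\sqrt{1-P^2}$ on normalized states. It is homogeneous of degree one and satisfies $R(E\rho E^\dagger)=|\det E|\,R(\rho)$.

Evaluate $R$ on the target state conditioned on all kicks and outcomes. Its mean starts at 1 and falls by at most $8g^2r^2T_2t$ per shot, whatever the history. Since $R$ is concave, the unconditioned state obeys $\sqrt{1-P^2}\ge1-8g^2r^2T_2T$. This is Eq. (2).

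### C. Sensing

Perturb the signal by $\vartheta k(t)$ and let $\dot K=k$. The transformation $G=e^{-i\vartheta K\sigma_z}$ does not affect preparations or outcome probabilities. It replaces the perturbation by $V=G^\dagger H_dG-H_d$, with $V=V_\perp$ and $\|V\|\le\Omega|\vartheta K|$.

Both $U$ and $U^0$ lie in SU(2), so their difference is a multiple of a unitary. By the triangle inequality, the outcome probabilities of a shot with initial state $\psi$ satisfy

$$\sum_j\Big(\sqrt{P_j(\vartheta)}-\sqrt{P_j(0)}\Big)^2\le\mathbb E\|(U-U^0)\psi\|^2=\mathbb E\|U-U^0\|_2^2 .$$

The left side is at least $\vartheta^2F/4+o(\vartheta^2)$, where $F$ is the Fisher information of the shot. Equation (S2) gives $F\le8\Omega^2T_2\int_{\rm shot}K^2dt$.

The information in an adaptive sequence is the expected sum of the conditional informations of its shots. Hence

$$F\le8\Omega^2T_2\int_0^TK^2dt.\tag{S3}$$

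The choice $K=\omega^{-1}\sin\omega t$ gives Eq. (3).

## III. The basic cycle

Here the target is the classical field $\beta$. Implied constants depend only on $\lambda$. In particular, all estimates are uniform in the starting time of the cycle.

### A. Exact equations

Since $M_z$ is conserved, a cycle only multiplies the memory coherence by a number $c$. The electron operator $X=\langle M_z{=}1|\rho|M_z{=}{-1}\rangle$ obeys

$$\dot X=-\tfrac i2[\mathbf a\cdot\boldsymbol\sigma,X]-\tfrac{iA}2\{\sigma_z,X\}-\gamma X_\perp ,$$

where $\mathbf a=(u_x,u_y,\Delta)$ and $\Delta=\delta+2\beta$. The drive now includes the factor $1+\epsilon$. The number $c$ is the final trace of $X$ when initially $X=|{\uparrow}\rangle\langle{\uparrow}|$.

Propagate the identity backwards from the end of the cycle under the dual equation, and write it as $q_0-i\mathbf q\cdot\boldsymbol\sigma$. With a prime denoting $d/ds$,

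$$q_0'=-Aq_z,\qquad\mathbf q'=Aq_0\hat z-\mathbf a\times\mathbf q-\gamma(q_x,q_y,0),\tag{S4}$$

with $q_0(0)=1$ and $\mathbf q(0)=0$. This real linear system is contractive.

Set $\zeta=q_0+iq_z$ and $p=q_x+iq_y$. Then $(|\zeta|^2+|p|^2)'=-2\gamma|p|^2$. At $s=t_c=\tau+t_p$ we obtain, exactly,

$$c=\overline{\zeta(t_c)},\qquad1-|c|^2=|p(t_c)|^2+2\gamma\int_0^{t_c}|p|^2ds.\tag{S5}$$

### B. The modulated drive, $0\le s\le\tau$

This subsection uses only $\gamma,|\delta|,|\beta|\le A\le\omega$, together with $r,|\epsilon|\le1$ and $\tau\le\pi/A$. Define

$$h=r+\frac A\omega+\frac{\sup|\beta|}{A},\qquad\theta=(1+\epsilon)\,rf(As)\cos\omega t .$$

Rotate the variables according to

$$\tilde q_x=q_x,\qquad\tilde q_y=q_y\cos\theta+q_z\sin\theta,\qquad\tilde q_z=q_z\cos\theta-q_y\sin\theta .$$

In Eq. (S4), this replaces the axis $\hat z$ by $(0,\sin\theta,\cos\theta)$. It replaces the drive by

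$$v=u_x+\theta'=(1+\epsilon)\,rA\,(\partial_xf)(As)\cos\omega t .$$

The new generator differs from the undriven one by $O(Ar)$. The propagator between any two times therefore differs from the undriven one by $O(r)$. Expanding in $\theta$ gives

$$\tilde p'=-(\gamma+i\Delta)\tilde p+iA\theta q_0+(iv+i\gamma\theta-\Delta\theta)\tilde q_z+O(Ar^2),$$

$$\tilde\zeta'=iA\tilde\zeta+O(Ar|\tilde p|+Ar^2).$$

The first equation gives $\tilde p=O(r)$. The second then gives $\tilde\zeta=e^{iAs}+O(r^2)$.

Insert this back into the first equation. The source $-2\beta\theta\tilde q_z$ contributes $O(r\sup|\beta|/A)$. Every other explicit source, multiplied by the integrating factor, is $Ar\cos\omega t$ times a function of size and total variation $O(1)$. One integration by parts bounds its contribution by $O(rA/\omega)$. Thus $\tilde p=O(rh)$, and undoing the rotation gives

$$\zeta=e^{iAs}+O(r^2),\qquad p=-i\theta\sin As+O(rh).\tag{S6}$$

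Next let $\partial$ denote the derivative with respect to a signal parameter, with $\partial\beta=k$ and $|k|\le1$. The derivative of $(q_0,\mathbf q)$ obeys Eq. (S4) with zero initial value and the source

$$-2k\,\hat z\times\mathbf q=-2k\theta\sin(As)\,\hat x+O(rh).$$

Using the undriven propagator, at a relative cost $O(r)$, we find

$$\partial p(\tau)=-2\int_0^\tau k\theta\sin(As)\,e^{-\int_s^\tau(\gamma+i\Delta)}ds+O(rh/A),\qquad\partial\zeta(\tau)=O(rh/A).\tag{S7}$$

### C. The pulse, $\tau\le s\le t_c$

Now assume Eqs. (4) and (5) and $|\beta|\le\gamma$. Then $h=O(r+\mu)\ll\sqrt\mu$ and $\alpha^2\ll r$.

Since $A\tau=\pi-\alpha$, Eq. (S6) gives

$$\mathbf q(\tau)=\alpha\hat z+O(\alpha^3+r\alpha+rh).$$

Because $At_p=O(\alpha)$, Eq. (S4) implies $|\mathbf q|=O(\alpha+rh)$ and $q_0=-1+O(\alpha^2+r^2)$ throughout the pulse.

With $\varphi=\Omega(s-\tau)$, consider the reference vector

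$$\mathbf q^{\rm ref}=\alpha\,(1-\cos\varphi-\sin\varphi,\;0,\;\cos\varphi-\sin\varphi).$$

It solves $\mathbf q'=-A\hat z-\Omega\hat y\times\mathbf q$, starts at $\alpha\hat z$, and has no transverse part at $\varphi=\pi/2$. This is the reason for the correction $-1/\Omega$ in $\tau$.

The difference $\mathbf q-\mathbf q^{\rm ref}$ obeys a contractive equation with the source

$$A(q_0+1)\hat z-(\epsilon\Omega\hat y+\Delta\hat z)\times\mathbf q^{\rm ref}-\gamma q_x^{\rm ref}\hat x .$$

Integrating over the pulse gives

$$|p(t_c)|=O\big(r\alpha+rh+\alpha^3+\alpha^2\mu+\alpha|\epsilon|+\alpha|\delta|/\Omega\big)=o(r\sqrt\mu).$$

The pulse adds $O\big(\mu\alpha(\alpha+rh)^2\big)=o(\mu r^2)$ to the integral term in Eq. (S5). The remaining part of that term follows from Eq. (S6), with $\cos^2\omega t$ averaged at a relative cost $O(A/\omega)$. We conclude that

$$c=-1+o(1),\qquad1-|c|^2=[1+o(1)]\,\pi\mu r^2\langle w^2\rangle.\tag{S8}$$

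For the derivative, the source during the pulse contributes $O((\alpha+rh)/\Omega)=o(r/A)$. The propagator of the pulse takes $\hat x$ to $\hat z$, up to $o(1)$. The exponential in Eq. (S7) is $1+o(1)$. Hence

$$\partial\arg c=-2\int_0^\tau k\theta\sin(As)\,ds+o(r/A).\tag{S9}$$

For $k=\cos\omega t$, this equals $-[1+o(1)]\,\pi r\langle w\rangle/A$.

## IV. Polarization

Let $\phi=gr/A\ll1$. We compute the channel of one cycle on the memory and the target, using Eq. (S1) in the frame rotating with $\omega I_z/2$. All errors are in diamond norm.

Omitting $D$ at the two ends of the cycle costs $O(\eta)=O(\alpha\phi)$. Replacing $\cos\eta$ by 1 costs $O(\eta^2\Omega/A)=O(\alpha\phi^2)$. We then expand in $V$. The Dyson remainder beyond first order is $O(\phi^2)$.

The zeroth-order term is the channel of Sec. III with $\beta=0$. By Eq. (S8), it is a memory rotation about $z$, up to an error $O(\mu r^2)$. This error is $o(\phi)$ because $\gamma r\ll g$.

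The first-order term has size $O(\phi)$, of which the pulse contributes $O(\alpha\phi)$. Changing its unperturbed propagators by $o(1)$ costs only $o(\phi)$. In those propagators we may therefore make the pulse ideal, set $\gamma=\delta=\epsilon=0$ and $\tau=\pi/A$, and remove $u_x$ by the rotation through $\theta$.

In the interaction picture of $A\sigma_zM_z/2$, at a time $t'$ after the pulse, the perturbation is then

$$gr\sin\omega t\,\big(\sigma_y\cos At'+\sigma_xM_z\sin At'\big)\big(I_y\cos\omega t+I_x\sin\omega t\big).$$

The free propagator over $\tau$ is the product operator $-i\sigma_zM_z$, and the electron starts along $x$. Tracing out the electron therefore leaves a memory rotation and the generator

$$gr\,M_z\int_0^{\pi/A}\sin At'\,\sin\omega t\,\big(I_y\cos\omega t+I_x\sin\omega t\big)\,dt'=\phi M_zI_x+O(\phi A/\omega).$$

Each cycle thus equals $e^{-i\phi M_zI_x}$ times the memory rotation set by $\arg c$, with error $o(\phi)$.

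In the second half of a run the waveform is the same, so the numbers $c$ are the same. The delay reverses the sign of $I_x$, and the memory $\pi$ pulse reverses that of $M_z$. The memory rotations cancel for any static $\delta$ and $\epsilon$, while the entangling phases add. Choosing $2N\phi=\pi/4+O(\phi)$ gives the stated gate. Its total error is $2N\,o(\phi)=o(1)$, and its duration is $[1+o(1)]\,\pi^2/(4gr)$.

To polarize the target, prepare the memory along $x$ and apply $e^{-i\pi M_zI_x/4}$. The target component with $I_x=m$ leaves the memory with $M_y=m$. Rotate the memory so that $M_z=m$.

Then apply $e^{+i\pi M_zI_y/4}$, which is obtained by shifting the modulation phase by $-\pi/2$. For both $m=\pm1$, it takes the target from $m\hat x$ to $+\hat z$. This proves Eq. (7).

## V. Quantum sensing

### A. Amplitude and frequency

The normalized memory coherence after a run is

$$C=\prod_{j\le N}\overline{c_j}\,\prod_{j>N}c_j ,$$

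up to a known phase. The angle $\theta$ changes sign relative to the signal in the second half, so the phase derivatives of all cycles add. Equations (S8) and (S9), with $T_{\rm run}=[1+o(1)]\,2N\pi/A$, give

$$-\ln|C|^2=[1+o(1)]\,\gamma r^2\langle w^2\rangle T_{\rm run},\qquad|\partial_b\arg C|=[1+o(1)]\,r\langle w\rangle T_{\rm run}.$$

Measuring the memory along the equatorial axis perpendicular to its Bloch vector yields

$$F_b=|C|^2(\partial_b\arg C)^2 .$$

At $b=0$ the two halves have identical factors $c_j$, so this axis does not depend on $\delta$ or $\epsilon$. Setting $\gamma r^2\langle w^2\rangle T_{\rm run}=1$ gives Eq. (8).

Memory dephasing multiplies $|C|^2$ by $e^{-2T_{\rm run}/T_M}$. Optimizing $T_{\rm run}$ again, with $\langle w\rangle=2/\pi$ and $\langle w^2\rangle=1/2$, gives Eq. (11).

For frequency estimation, place the modulation in quadrature with the signal. Then $\beta=b\sin\omega t$ and $k=bt\cos\omega t$. Equations (S8) and (S9) apply after rescaling $k$ by $bT$. A run near time $t$ yields $b^2t^2\chi T_2T_{\rm run}/e$ to leading order, and the sum over runs is $\chi T_2b^2T^3/(3e)$. The corresponding upper bounds follow by inserting this $k$ in Eqs. (S3) and (S10).

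### B. Switchable coupling

Set $b=\delta=\epsilon=0$ and $\lambda=1$. Switch the coupling off during a pulse of length $t_p=\min(1/\Omega,T_2)$. Afterwards use $A=\gamma$ and $\tau=\pi/A$.

During the pulse, the electron Bloch vector obeys $\dot m_x=\Omega m_z-\gamma m_x$ and $\dot m_z=-\Omega m_x$. Hence $|m_x|\le\Omega t$ and $m_z\ge1/2$. At the end of the pulse, $m_x\ge\Omega t_p/(2e)$.

Now $c=q_0(\tau)-i\mathbf q(\tau)\cdot\mathbf m$. As $\omega\to\infty$ we have $h\to0$, and Eq. (S6) gives $\mathbf q(\tau)=O(rh)$. Equation (S8) therefore still holds. Equation (S7) gives

$$|\partial_b\arg c|\ge[1-o(1)]\,e^{-\pi}m_x\,\pi r\langle w\rangle/A .$$

Since $t_p\le\tau$, the calculation of Sec. V A yields $F_b/T\ge c_0\,T_2\min(1,\Omega^2T_2^2)$, with a universal constant $c_0>0$.

## VI. Power requirements

### A. Polarization

We use the standard Mandelstam–Tamm argument. Treat each reset as a $\sigma_z$ measurement followed by a preparation, and append a final $\sigma_z$ measurement.

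Compare the protocol with the same protocol with $V$ deleted from Eq. (S1). In the latter, the target undergoes only unitaries chosen independently of its state, so it stays unpolarized.

The Bures angle between the two evolutions grows at a rate of at most $\|V\|\le gr$, and it does not grow under operations common to both. The angle between an unpolarized spin and a spin of polarization $P$ is $\frac12\arcsin P$. This proves Eq. (9).

### B. Sensing

Include all classical records in the memory, and define

$$\mathcal S(\rho)=\sup_{B=B^\dagger}\frac{|\mathrm{Tr}\,B[\sigma_z,\rho]|}{\sqrt{\mathrm{Tr}\,\rho B^2}} .$$

Its square is the quantum Fisher information for rotations generated by $\sigma_z$. We use three standard properties:

- $\mathcal S^2$ is convex in $\rho$.
- $\mathcal S$ does not increase under operations covariant under these rotations.
- As a function of the generator, $\mathcal S$ is a seminorm bounded by twice the operator norm.

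Every allowed operation except the drive is covariant. In a time $dt$, the drive changes the generator by at most $\Omega\,dt$, so it raises $\mathcal S$ by at most $2\Omega\,dt$. Dephasing mixes $\rho$, with weight $e^{-\gamma dt}$, with a state that has $\mathcal S=0$. Thus $\dot{\mathcal S}\le2\Omega-\gamma\mathcal S/2$. Since $\mathcal S(0)=0$,

$$\mathcal S\le\min(2,\,4\Omega T_2).$$

The remaining step is a growth inequality of the type used in Ref. [14]. Let $L(t)$ be the symmetric logarithmic derivative of the final state, evolved backwards in the Heisenberg picture. Define

$$\mathcal F(t)=2\,\mathrm{Tr}(L\,\partial\rho)-\mathrm{Tr}(\rho L^2).$$

Then $\mathcal F(0)\le0$, and $\mathcal F(T)$ is the final quantum Fisher information. By the Kadison–Schwarz inequality, signal-independent operations do not increase $\mathcal F$. Under Eq. (1), with $\ell^2=\mathrm{Tr}\,\rho L_\perp^2$,

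$$\dot{\mathcal F}=-2ik\,\mathrm{Tr}\big(L_\perp[\sigma_z,\rho]\big)-2\gamma\ell^2\le2|k|\,\mathcal S\ell-2\gamma\ell^2\le\frac{k^2\mathcal S^2}{2\gamma}.$$

Therefore

$$F\le2T_2\min\big(1,\,4\Omega^2T_2^2\big)\int_0^Tk^2dt.\tag{S10}$$

The choice $k=\cos\omega t$ gives Eq. (10).
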